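# RAY APPROXIMATION IN THE NONCOMMUTATIVE LAW OF LARGE NUMBERS

Claude

*Autonomous unpublished manuscript*

We show that an integrable ergodic product of 1-Lipschitz maps of an arbitrary metric space, if it has positive speed, stays at sublinear distance from a geodesic ray in the injective hull of the space. This strengthens the horofunction theorems of Karlsson–Ledrappier and Gouëzel–Karlsson, and it comes with an error estimate of optimal order. Enlarging the space cannot be avoided, even for simple random walks on Cayley graphs. It is unnecessary for cocompact Busemann spaces, for which we remove the uniform convexity hypothesis from the theorem of Karlsson and Margulis. The last section treats Helly groups and Poisson boundaries.

**1. Introduction.** The strong law of large numbers makes two assertions about sums of integrable i.i.d. real variables with nonzero mean. Their distance from the origin grows at a definite speed, and they stay within $o(n)$ of a point moving uniformly along a half-line. For products of noncommuting maps of a metric space, the first assertion survives in full generality, by Kingman's theorem [17]. The counterpart of the second is *ray approximation*: the orbit stays at sublinear distance from a geodesic ray.

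Kaimanovich [12] showed that, in the space of positive definite matrices, ray approximation amounts to Oseledec's theorem. It is known for random walks on hyperbolic spaces [13, 20] and on various spaces with hyperbolic features [22]. Karlsson and Margulis [16] proved it for complete uniformly convex spaces which are nonpositively curved in the sense of Busemann.

Without geometric assumptions, only a weaker, dual statement has been available. Karlsson and Ledrappier [15] proved that, for isometries of a proper space, some horofunction decreases along the orbit at the full speed of escape. Gouëzel and Karlsson [6] extended this to 1-Lipschitz maps of any metric space, and Carrasco, Lessa and Paquette [3] extended it to distance-stationary sequences. We show here that *ray approximation itself holds for every metric space, provided that the ray is allowed to run in the injective hull*, and we determine how good the approximation is.

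Let $(\Omega,\mu)$ be a standard Borel probability space and $L$ an ergodic measure-preserving transformation. Let $X$ be a metric space with a basepoint $x_0$. For each $\omega$, let $g(\omega)$ be a *semicontraction* of $X$, that is, a 1-Lipschitz self-map, and put

$$Z_n(\omega)=g(\omega)g(L\omega)\cdots g(L^{n-1}\omega),\qquad a_n=a(n,\omega)=d(x_0,Z_n(\omega)x_0).$$

We call $Z_n$ an *integrable ergodic cocycle* if the $a_n$ are measurable and $\mathbf E a_1<\infty$. By Kingman's theorem, $a_n/n$ converges almost surely to $A=\inf_n\mathbf Ea_n/n$. Our estimates are expressed through

$$\delta(n)=\mathbf E a_n-An,$$

which is nonnegative, subadditive and $o(n)$. An *extension* of $\Omega$ is a measure-preserving system $(\overline\Omega,\eta,\overline L)$ having $(\Omega,\mu,L)$ as a factor. It only supplies some auxiliary randomness.

A metric space $Y$ is *injective* if every 1-Lipschitz map from a subset of a metric space into $Y$ has a 1-Lipschitz extension to the whole space. Every $X$ lies in a smallest such space, its injective hull $E(X)$.

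THEOREM 1.1. *Let $Z_n$ be an integrable ergodic cocycle of semicontractions of a metric space $X$, with $A>0$, and let $Y$ be any injective space containing $X$. For almost every $\omega$ there is a geodesic ray $\gamma$ in $Y$, starting at $x_0$, such that*

$$\lim_{n\to\infty}\frac1n\,d(Z_nx_0,\gamma(An))=0.$$

*More precisely, on an extension of $\Omega$ there are random variables $R_n$, not depending on $Y$, with $R_n/n\to0$ almost surely and*

$$\mathbf E R_n\le 4\sum_{k\ge0,\ 2^k\le n}\delta(2^k),\tag{1}$$

*such that almost surely some geodesic ray from $x_0$ satisfies $d(Z_nx_0,\gamma(a_n))\le R_n$ for all $n\ge1$.*

For this ray,

$$|a_n-An|\le d(Z_nx_0,\gamma(An))\le |a_n-An|+R_n,$$

and the first inequality holds for every ray from $x_0$. Since $\delta(n)\le\mathbf E|a_n-An|$, it follows that, for $0<\alpha<1$, *ray approximation holds with mean error $O(n^\alpha)$ if and only if Kingman's theorem for $a_n$ does*. When $\delta$ is bounded, (1) gives $O(\log n)$, and Example 3.4 shows that this logarithm is really present.

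The proof starts from a sharper form of the horofunction theorem. Metric functionals, which replace horofunctions in nonproper spaces, are recalled in Section 2.

THEOREM 1.2. *Let $Z_n$ be an integrable ergodic cocycle of semicontractions of a metric space $X$. On an extension of $\Omega$ there is a stationary sequence $\phi_k=\phi_0\circ\overline L^k$ of mean $A$, whose sums $u_n=\phi_0+\dots+\phi_{n-1}$ satisfy $u_n/n\to A$ almost surely, with the following property. Almost surely there are metric functionals $h_0,h_1,\dots$ of $X$ such that*

$$h_k(g(L^k\omega)x)\le h_{k+1}(x)-\phi_k\qquad\text{for all }x\in X,\ k\ge0.\tag{2}$$

*In particular,*

$$u_n\le-h_0(Z_nx_0)\le a_n\qquad\text{for all }n.\tag{3}$$

The outer terms of (3) differ in mean by exactly $\delta(n)$. Dividing (3) by $n$ gives the theorems of [15] and [6]. For isometries, the stationary sequence is implicit in [15] and explicit in [3]. For a single semicontraction, inequalities of this kind are due to Karlsson [14] and, under a convexity assumption, to Gaubert and Vigeral [5].

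One would most like the ray to lie in $X$ itself. This is false, already for a simple random walk on a Cayley graph (Example 3.3). Under nonpositive curvature, however, it holds with a weaker hypothesis than was previously required. Say that a Busemann space satisfies (U) if its *unit* balls are uniformly convex:

(U) For each $\varepsilon>0$ there is $\kappa(\varepsilon)>0$ such that, if $d(p,q)\le1$, $d(p,q')\le1$ and $d(q,q')\ge\varepsilon$, then the midpoint of $q$ and $q'$ is within $1-\kappa(\varepsilon)$ of $p$.

THEOREM 1.3. *Let $Y$ be a complete Busemann space satisfying* (U), *for instance any proper Busemann space with cocompact isometry group. Let $Z_n$ be an integrable ergodic cocycle of semicontractions of a subset $X\subset Y$, with $A>0$. For almost every $\omega$ there is a unique geodesic ray $\gamma$ in $Y$ from $x_0$ with $d(Z_nx_0,\gamma(An))/n\to0$.*

Karlsson and Margulis [16] assume uniform convexity at all scales. Leuştean and Nicolae [19] weakened this, but they still need a uniform bound for arbitrarily large balls, which cocompactness does not directly provide. Example 5.2 shows that (U) cannot be replaced by properness.

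**2. Metric functionals and injective spaces.** For $y\in X$, put $h_y=d(\cdot,y)-d(x_0,y)$. As in [6], a *metric functional* is an element of the closure $\overline X$ of $\{h_y:y\in X\}$ under pointwise convergence. The space $\overline X$ is compact, and its elements are 1-Lipschitz and vanish at $x_0$. When $X$ is proper, those which are unbounded below are horofunctions in the sense of [15]. If $X\subset Y$, compactness shows that every metric functional of $X$ extends to one of $Y$.

A *geodesic ray* is an isometric embedding $\gamma$ of $[0,\infty)$. If $\gamma(0)=x_0$, its *Busemann function* $h_\gamma=\lim_{t\to\infty}h_{\gamma(t)}$ is a metric functional, and $h_\gamma(\gamma(t))=-t$.

Injective spaces were studied by Aronszajn and Panitchpakdi [2]. They include the real spaces $\ell^\infty(S)$ and complete real trees. The map $y\mapsto h_y$ embeds $X$ isometrically in $\ell^\infty(X)$. The injective hull $E(X)$ was constructed by Isbell [11]; see also [18]. Isometries of $X$ extend uniquely to $E(X)$, and every $y\in E(X)$ satisfies

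$$d(x_0,y)=\sup_{x\in X}\bigl(d(x_0,x)-d(y,x)\bigr).\tag{4}$$

A geodesic space is a *Busemann space* if $t\mapsto d(\alpha(t),\beta(t))$ is convex for any two constant-speed geodesics $\alpha$ and $\beta$. Geodesics are then unique, and metric functionals are convex along them. We write $[x,y]_\lambda$ for the point at fraction $\lambda$ of the way from $x$ to $y$, so that

$$d([x,y]_\lambda,[x',y']_\lambda)\le(1-\lambda)d(x,x')+\lambda d(y,y').\tag{5}$$

**3. Horofunctions versus rays.** Proposition 3.3 of [15] passes from ray approximation to the horofunction statement. In an injective space there is an exact converse.

PROPOSITION 3.1. *Let $Y$ be injective and let $z_n\in Y$, with $z_0=x_0$. Let $t_n,r_n\ge0$ satisfy $t_0=r_0=0$ and $t_n-r_n\to\infty$. The following are equivalent.*

(i) *There is a geodesic ray $\gamma$ in $Y$ with $d(z_n,\gamma(t_n))\le r_n$ for all $n$.*

(ii) *There is a metric functional $h$ of $Y$ such that, for all $m$ and $n$,*

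$$h(z_n)\le r_n-t_n,\qquad d(z_m,z_n)\le r_m+|t_m-t_n|+r_n.\tag{6}$$

PROOF. If (i) holds, take $h=h_\gamma$.

Assume (ii). Injectivity will give a 1-Lipschitz curve close to the points $z_n$. To force this curve to be a geodesic, we also tie it to distant points $y_j$ which approximate $h$.

Choose indices $m_j$ such that the numbers $T_j=t_{m_j}-r_{m_j}$ are positive and increase to infinity. Choose an increasing sequence $M_j\ge m_j$ such that $t_n\ge t_{m_j}$ whenever $n>M_j$. By the definition of a metric functional, there is $y_j\in Y$ with

$$d(z_n,y_j)\le d(x_0,y_j)+r_n-t_n+1/j\qquad(n\le M_j).$$

With $s_j=d(x_0,y_j)-T_j+1/j$, this reads

$$d(z_n,y_j)\le r_n+(T_j-t_n)+s_j\qquad(n\le M_j).\tag{7}$$

In particular $d(z_{m_j},y_j)\le s_j$, so $s_j\ge0$. For $n>M_j$, (6) gives

$$d(z_n,y_j)\le d(z_n,z_{m_j})+s_j\le r_n+(t_n-T_j)+s_j.\tag{8}$$

For $j<k$, applying (7) to $y_k$ with $n=m_j$ gives

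$$d(y_j,y_k)\le s_j+d(z_{m_j},y_k)\le s_j+(T_k-T_j)+s_k.\tag{9}$$

Form a metric tree from $[0,\infty)$ by attaching a segment of length $r_n$ at each $t_n$ and a segment of length $s_j$ at each $T_j$. Send the free ends of these segments to $z_n$ and $y_j$, respectively. By (6)–(9), this map is well defined and 1-Lipschitz. Extend it to the tree, and let $\gamma$ be the restriction of the extension to $[0,\infty)$.

Then $\gamma$ is 1-Lipschitz and $d(z_n,\gamma(t_n))\le r_n$. In particular $\gamma(0)=x_0$. Moreover,

$$d(x_0,\gamma(T_j))\ge d(x_0,y_j)-s_j=T_j-1/j.$$

For $s<t\le T_j$, the left-hand side is at most $s+d(\gamma(s),\gamma(t))+T_j-t$. Hence $d(\gamma(s),\gamma(t))\ge t-s-1/j$. Letting $j\to\infty$ shows that $\gamma$ is a geodesic ray. □

REMARK 3.2. Although its ray may leave $X$, Theorem 1.1 contains the horofunction theorem for $X$. Take $Y=E(X)$. By (4), there are $x_t\in X$ with $d(x_0,x_t)-d(\gamma(t),x_t)\ge t-1/t$, and so $h_{x_t}\le h_{\gamma(t)}+1/t$. Any limit point $h\in\overline X$ of $h_{x_t}$, as $t\to\infty$, satisfies $h\le h_\gamma$ on $X$. Hence $-h(Z_nx_0)/n\to A$.

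The next example shows that the space has to be enlarged, and also that the horofunction of [15] cannot always be a Busemann function of $X$. Its mechanism is that of Hedlund's metric on the 3-torus [9] and of Cannon's virtually abelian example (see [21]).

EXAMPLE 3.3. Let $F$ be the free group of rank two and let $G=(F\times F)\rtimes\mathbf Z/2$, where the involution $\tau$ exchanges the factors. Generate $G$ by $\tau$ and the standard generators of the first factor. A vertex of the Cayley graph is a triple $(f_0,f_1,i)$ with $i\in\{0,1\}$. An edge either changes $i$ or multiplies $f_i$ by a generator or its inverse. The distance between two vertices therefore exceeds $|f_0^{-1}f_0'|+|f_1^{-1}f_1'|$ by at most 2, and a geodesic changes $i$ at most twice.

Consequently, along any geodesic ray $\gamma$ from the identity, one of $f_0,f_1$ is eventually constant. If $f_1$ is eventually equal to $c$, the triangle inequality in $F$ gives

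$$h_\gamma(f_0,f_1,i)\ge|f_1|-|f_0|-2|c|-2.$$

The other case is symmetric.

In $n$ steps of the simple random walk, each coordinate makes $2n/5+o(n)$ steps of a simple random walk on $F$, whose speed is $1/2$. Thus $|f_0|$ and $|f_1|$ are both $n/5+o(n)$, and $A=2/5$. Almost surely, *every* ray $\gamma$ from the identity then satisfies $\liminf h_\gamma(Z_n)/n\ge0$. Ray approximation would make this limit equal to $-2/5$.

We turn to the sharpness of (1). For translations of $\mathbf R$ with positive mean, the ray is $\gamma(t)=t$, and $d(Z_n0,\gamma(a_n))=|Z_n0|-Z_n0$ has mean exactly $\delta(n)$. The sum over scales is needed as well.

EXAMPLE 3.4. Partition $\mathbf Z$ into consecutive blocks by a stationary renewal process, in which the block length $2k$ has probability proportional to $k^{-3}$. This system is ergodic, and a block of length $2k$ begins at a given integer with probability $ck^{-3}$. On such a block, let $W_i=4k$ on the first half and $W_i=0$ on the second half. Let $g(\omega)$ be the translation by $(1,W_1-W_0)$ of $\mathbf R^2$ with the maximum norm. Then $z_n=Z_n0=(n,W_n-W_0)$.

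The jump $|W_1-W_0|$ equals $4k$ with probability $2ck^{-3}$, so the cocycle is integrable. If $|W_n-W_0|>n$, then between times $0$ and $n$ there is a jump of size $\max(W_0,W_n)>n$. Therefore $a_n\ge n$ and

$$\mathbf E(a_n-n)\le n\sum_{k>n/4}4k\cdot2ck^{-3}=O(1).$$

So $A=1$ and $\delta$ is bounded.

Let $\gamma$ be any geodesic ray in any space containing the plane. A block of length $2k$ inside $[0,n]$ consists of $k$ disjoint pairs $(i,i+k)$ with $d(z_i,z_{i+k})=4k$. For each pair,

$$d(z_i,\gamma(i))+d(z_{i+k},\gamma(i+k))\ge3k.$$

For $k\le n/4$, the expected number of these blocks is at least $ck^{-3}n/2$. Also $d(z_i,\gamma(a_i))\ge d(z_i,\gamma(i))-(a_i-i)$. Hence any random variables $R_i\ge d(z_i,\gamma(a_i))$ satisfy

$$\frac1n\sum_{i=0}^{n}\mathbf ER_i\ge\frac{3c}2\sum_{k\le n/4}\frac1k-O(1),$$

which is of order $\log n$.

QUESTIONS. We leave two points undecided. Can the variables $R_n$ in (1) always be defined on $\Omega$ itself? Does Theorem 1.3 hold without (U) when $Y$ is proper and the maps are isometries of $Y$? The map in Example 5.2 is not an isometry.

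**4. The proofs of Theorems 1.1 and 1.2.** Write $z_n=Z_n(\omega)x_0$. Since $Z_m(\omega)$ is a semicontraction,

$$d(z_m,z_n)\le a(n-m,L^m\omega)\qquad(m\le n),\tag{10}$$

and $a$ is a subadditive cocycle.

The argument of [15] uses the action of isometries on horofunctions. As pointed out in [6], this is not available for semicontractions. We keep the averaging argument of [15], but apply it to the shift on sequences of increments of $a$. Averaging these increments is the idea behind Kingman's decomposition of a subadditive process [17].

PROOF OF THEOREM 1.2. Let $K=[-\infty,\infty]^{\mathbf N}$, with a compatible metric bounded by 1. Let $S$ be the shift on $K$, and put $\overline L(\omega,\phi)=(L\omega,S\phi)$ on $\overline\Omega=\Omega\times K$. For $N\ge0$, define $\phi^N(\omega)\in K$ by

$$\phi^N_k(\omega)=a(N-k,L^k\omega)-a(N-k-1,L^{k+1}\omega)\qquad(0\le k<N),$$

and $\phi^N_k=0$ for $k\ge N$. For $N\ge1$ we have $S\phi^N(\omega)=\phi^{N-1}(L\omega)$ and $\phi_0^N(\omega)\le a(1,\omega)$.

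Let $\eta_M$ be the law of $(\omega,\phi^N(\omega))$, where $N$ is uniform on $\{1,\dots,M\}$ and independent of $\omega$. The probability measures on $\Omega\times K$ with marginal $\mu$ form a sequentially compact set for the duality with $L^1(\Omega,C(K))$; see [1], Chapter 1. Let $\eta$ be a subsequential limit of $\eta_M$. Since $\|\overline L_*\eta_M-\eta_M\|\le2/M$, the measure $\eta$ is invariant. This is our extension, and the $\phi_k$ are the coordinates on $K$.

For $J\ge1$, the function

$$\Psi_J(\omega,\phi)=\inf_{N\ge J}\operatorname{dist}(\phi,\phi^N(\omega))$$

belongs to $L^1(\Omega,C(K))$, and $\int\Psi_J\,d\eta_M\le J/M$. Thus all the $\Psi_J$ vanish $\eta$-almost everywhere. In other words, almost surely there are $N_i\to\infty$ with

$$\phi^{N_i}(\omega)\to\phi.\tag{11}$$

In particular $\phi_0\le a_1$ almost surely.

By telescoping,

$$\int\phi_0\,d\eta_M=\frac1M\sum_{N=1}^M(\mathbf Ea_N-\mathbf Ea_{N-1})=\frac{\mathbf Ea_M}{M}\ge A.$$

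For $c>0$, the test function $\min(\max(\phi_0,-c),a_1)$ is in $L^1(\Omega,C(K))$, and it is at least $\phi_0$ almost everywhere for $\eta_M$. Passing to the limit gives $\int\max(\phi_0,-c)\,d\eta\ge A$. Letting $c\to\infty$, we find that $\phi_0$ is integrable and $\mathbf E\phi_0\ge A$. By invariance, all the $\phi_k$ are almost surely finite.

Fix $(\omega,\phi)$ with finite coordinates and satisfying (11). For $k\le N$, put $y(k,N)=Z_{N-k}(L^k\omega)x_0$. If $k<N$, then $y(k,N)=g(L^k\omega)y(k+1,N)$. So for every $x\in X$,

$$\begin{aligned}h_{y(k,N)}(g(L^k\omega)x)&\le d(x,y(k+1,N))-a(N-k,L^k\omega)\\&=h_{y(k+1,N)}(x)-\phi_k^N(\omega).\end{aligned}$$

Let $h_k\in\overline X$ be the limit of $h_{y(k,N_i)}$ along a nonprincipal ultrafilter in $i$, the same one for all $k$. This gives (2). Iterating, we get $h_0(Z_nx)\le h_n(x)-u_n$. Taking $x=x_0$ gives the first inequality of (3). The second holds because $h_0$ is 1-Lipschitz.

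Finally, by Birkhoff's theorem, $u_n/n$ converges to a limit of mean $\mathbf E\phi_0\ge A$. By (3) and Kingman's theorem, this limit is at most $A$. Hence it equals $A$ almost surely, and $\mathbf E\phi_0=A$. □

On this extension, define

$$b(m,n)=a(n-m,L^m\omega)-(u_n-u_m)\qquad(m\le n).$$

We have $b(m,n)=b(0,n-m)\circ\overline L^m$, so $b\ge0$ almost surely, by (3). Moreover,

$$b(l,n)\le b(l,m)+b(m,n)\quad(l\le m\le n),\qquad \mathbf Eb(m,n)=\delta(n-m).$$

To apply Proposition 3.1, we must share the defect $b(m,n)$ between the two times $m$ and $n$. We do this by dyadic chaining.

LEMMA 4.1. *There are random variables $\rho_n\ge0$, with $\rho_0=0$, such that almost surely $b(m,n)\le\rho_m+\rho_n$ for all $m\le n$ and $\rho_n/n\to0$, and such that $\mathbf E\rho_n\le3\sum_{2^k\le n}\delta(2^k)$.*

PROOF. Extend $b$ symmetrically. For $n\ge1$, let $q(n)=\lfloor\log_2n\rfloor$, and let $n_k^-$ and $n_k^+$ be $n$ rounded down and up to a multiple of $2^k$. Put

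$$C(n)=\{n_k^-,n_k^+:0\le k\le q(n)+1\}\cup\{2^k:0\le k\le q(n)\},\qquad\rho_n=\max_{c\in C(n)}b(c,n).$$

Note that $0\in C(n)\subset[0,2n]$, so $b(0,n)\le\rho_n$.

Let $1\le m<n$. We claim that some $c\in[m,n]$ lies in $C(m)\cap C(n)$. If $[m,n]$ contains a power of 2, take the least one, which is $m$ or $m^+_{q(m)+1}$. Otherwise $q(m)=q(n)$, and we take the integer $c\in[m,n]$ divisible by the highest power of 2, say $2^k$. It is the only multiple of $2^k$ in this interval, so $c=m_k^+=n_k^-$. In both cases,

$$b(m,n)\le b(m,c)+b(c,n)\le\rho_m+\rho_n.$$

Since $n^-_{q(n)}=2^{q(n)}$, subadditivity gives

$$\rho_n\le\sum_{k=0}^{q(n)}\bigl(b(n_{k+1}^-,n_k^-)+b(n_k^+,n_{k+1}^+)+b(2^k,2^{k+1})\bigr).$$

The three intervals in the $k$th term have length $0$ or $2^k$. This proves the bound on $\mathbf E\rho_n$.

It remains to show that $B_N=\max_{m\le n\le N}b(m,n)$ is almost surely $o(N)$. For any fixed $l\ge1$,

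$$B_N\le\sum_{0\le j<N/l}b(jl,(j+1)l)+2l\max_{i<N}b(i,i+1).$$

The last term is $o(N)$ by integrability. By Birkhoff's theorem for $\overline L^l$, the sum divided by $N$ converges to a limit of mean $\delta(l)/l$. Hence $\mathbf E\limsup B_N/N\le\delta(l)/l$, which tends to $0$ as $l\to\infty$. Since $\rho_n\le B_{2n}$, the lemma follows. □

PROOF OF THEOREM 1.1. Put

$$t_n=\max(u_n,0),\qquad r_n=\rho_n+\max(-u_n,0).$$

Then $t_0=r_0=0$, and $t_n-r_n=u_n-\rho_n\to\infty$ almost surely, because $A>0$. Extend $h_0$ to a metric functional $h$ of $Y$. By (3), $h(z_n)\le-u_n\le r_n-t_n$. For $m<n$, (10) and Lemma 4.1 give

$$d(z_m,z_n)\le u_n-u_m+\rho_m+\rho_n\le r_m+|t_m-t_n|+r_n.$$

Proposition 3.1 now provides a geodesic ray from $x_0$ with $d(z_n,\gamma(t_n))\le r_n$. Since $t_n\le a_n$,

$$d(z_n,\gamma(a_n))\le r_n+a_n-t_n=\rho_n+b(0,n)=:R_n.$$

We have $R_n\le2\rho_n=o(n)$. The binary expansion of $n$ shows that $\delta(n)\le\sum_{2^k\le n}\delta(2^k)$, and (1) follows. Finally, $d(z_n,\gamma(An))\le R_n+|a_n-An|=o(n)$. As $\eta$ projects onto $\mu$, such a ray exists for $\mu$-almost every $\omega$. □

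REMARK 4.2. Suppose that $Y$ is separable and the $z_n$ are measurable. The rays from $x_0$ then form a Polish space, and the inequalities imposed on $\gamma$ are Borel conditions. By von Neumann's selection theorem, $\gamma$ can be chosen measurably.

REMARK 4.3. Inequality (3) also follows directly from (10) and (11), since $h_{z_N}(z_n)\le-\sum_{k<n}\phi_k^N$ for $n\le N$. So the proof of Theorem 1.1 uses only the subadditivity of $a$, the equality $a_n=d(x_0,z_n)$ and (10). It therefore applies also to the distance-stationary sequences of [3], when they are ergodic and integrable. Simple random walk on an ergodic stationary random graph is an example.

**5. Rays in Busemann spaces.** We first check that a proper Busemann space with cocompact isometry group satisfies (U). If it did not, compactness would give points $p$ and $q\ne q'$ with $d(p,q),d(p,q')\le r=d(p,m)$, where $m$ is the midpoint of $q$ and $q'$, and $r=1$. By (5), the midpoint $p_1$ of $p$ and $q$ is within $r/2$ of both $p$ and $m$. So it is the midpoint of $p$ and $m$. By symmetry, it is also the midpoint of $p$ and $q'$. Thus $p_1,q,q'$ satisfy the same conditions with $r/2$ in place of $r$. Iterating gives $q=q'$, a contradiction.

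The main point of this section is that Busemann convexity carries (U) from the unit scale to all large scales.

LEMMA 5.1. *Let $Y$ be a Busemann space satisfying* (U). *Given $0<\varepsilon<1$, put $\lambda=\varepsilon/8$, $\kappa=\kappa(\lambda)$ and $\theta=\lambda^3\kappa$. Let $h$ be a convex 1-Lipschitz function and let $R\ge2/\lambda^2$. If*

$$d(x,y_i)\le R,\qquad h(y_i)\le h(x)-(1-\theta)R\qquad(i=0,1),$$

*then $d(y_0,y_1)\le\varepsilon R$.*

PROOF. We may assume that $h(x)=0$. Put $c_i(t)=[x,y_i]_{t/R}$. On the rectangle $0\le s\le(1-\lambda)R$, $0\le t\le\lambda R$, define

$$F(s,t)=\Bigl[c_0\Bigl(\frac s{1-\lambda}\Bigr),\,c_1\Bigl(\frac t\lambda\Bigr)\Bigr]_\lambda,\qquad D(s,t)=h(F(s,t))+s+t.$$

By (5), $F$ is 1-Lipschitz in each variable. So $D$ is nondecreasing in each variable, and $D(0,0)=0$. The convexity of $h$ gives $D(s,t)\le\theta(s+t)\le\theta R$.

To each integer unit square $[s,s+1]\times[t,t+1]$ in the rectangle, assign the weight

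$$w(s,t)=D(s+1,t)+D(s,t+1)-2D(s,t)\ge0.$$

Telescoping along rows and columns shows that the total weight is at most $\theta R^2$.

Let $p=F(s,t)$, $q=F(s+1,t)$ and $q'=F(s,t+1)$, and let $m$ be the midpoint of $q$ and $q'$. Then

$$d(p,m)\ge h(p)-h(m)\ge h(p)-\tfrac12\bigl(h(q)+h(q')\bigr)=1-\tfrac12w(s,t).$$

If $d(q,q')\ge\lambda$, then (U) forces $w(s,t)\ge2\kappa$. Since $d(q,q')\le2$, in all cases

$$d(F(s+1,t),F(s,t+1))\le\lambda+w(s,t)/\kappa.\tag{12}$$

The interval $[(1-2\lambda)R,(1-\lambda)R]$ contains at least $\lambda R/2$ integers. For one of them, say $T$, the squares with $s+t=T-1$ have total weight at most $2\theta R/\lambda$. Put $j=\lfloor\lambda T\rfloor$. Summing (12) over those of these squares with $t<j$ gives

$$d(F(T,0),F(T-j,j))\le\lambda j+\frac{2\theta R}{\lambda\kappa}\le3\lambda^2R.$$

Now $F(T,0)=c_0(T)$, while $F(T-j,j)$ is within 2 of

$$F((1-\lambda)T,\lambda T)=[c_0(T),c_1(T)]_\lambda.$$

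Hence $\lambda\,d(c_0(T),c_1(T))\le3\lambda^2R+2\le4\lambda^2R$. Since $d(c_i(T),y_i)\le2\lambda R$, we conclude that $d(y_0,y_1)\le8\lambda R=\varepsilon R$. □

PROOF OF THEOREM 1.3. By Theorem 1.2, for almost every $\omega$ there is a metric functional $h$ of $Y$ with $-h(z_n)/a_n\to1$. It is convex. Let $\gamma_n:[0,a_n]\to Y$ be the geodesic from $x_0$ to $z_n$.

Fix $\varepsilon$, and let $\lambda$ and $\theta$ be as in Lemma 5.1. For all large $n$, we have $a_n\ge2/\lambda^2$ and, by convexity, $h(\gamma_n(t))\le-(1-\theta)t$ on $[0,a_n]$. If $m$ and $n$ are large and $a_n\le a_m$, the lemma gives $d(z_n,\gamma_m(a_n))\le\varepsilon a_n$. By (5),

$$d(\gamma_n(t),\gamma_m(t))\le\varepsilon t\qquad(0\le t\le a_n).$$

As $\varepsilon$ is arbitrary and $Y$ is complete, the $\gamma_n$ converge to a geodesic ray $\gamma$. Letting $m\to\infty$ gives $d(z_n,\gamma(a_n))\le\varepsilon a_n$ for all large $n$, which proves ray approximation. Two rays from $x_0$ at sublinear distance coincide, because the distance between them is convex and vanishes at $0$. □

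EXAMPLE 5.2. For $k\ge1$, give the square $P_k=[0,2^k]^2$ the $\ell^{p_k}$ norm, with $p_k>1$ so close to 1 that $\|v\|_{p_k}\ge\|v\|_1-2^{-k-1}$ on $P_k$. Glue the corner $(2^k,2^k)$ of $P_k$ to the origin of $P_{k+1}$, and let $x_0$ be the origin of $P_1$. The resulting space $X$ is proper.

It is a Busemann space, because gluing two Busemann spaces at a point $p$ preserves this property. To see this, note that the distance to $p$ is convex along every geodesic. So $d(\alpha(t),\beta(t))$ is locally convex, except possibly at a time $t_0$ when one of the geodesics, say $\alpha$ with speed $v$, crosses $p$. If $\beta(t_0)=p$, the distance has a minimum there. Otherwise, for the appropriate sign, it is bounded below by the convex function $d(p,\beta(t))\pm v(t-t_0)$, with equality at $t_0$. Thus it has a local supporting line at every point, and so it is convex.

Let $c$ be the unit-speed path from $x_0$ which follows the bottom and right sides of each square in turn. Then $t-\frac12\le d(x_0,c(t))\le t$. The map

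$$f(x)=c\bigl(d(x_0,x)+1\bigr)$$

is a semicontraction, and $f^nx_0=c(s_n)$ with $\frac12\le s_{n+1}-s_n\le1$. Hence $A\ge\frac12$. At some time $n\le6\cdot2^k$, the orbit is within 1 of the corner $(2^k,0)$ of $P_k$. The only geodesic ray from $x_0$ follows the diagonals, and it stays at distance at least $2^{k-1}$ from that corner. So ray approximation fails in $X$.

**6. Two classes of groups.**

6.1. *Helly groups.* A connected graph is a *Helly graph* if every family of pairwise intersecting balls has a common vertex. Groups acting properly and cocompactly on such graphs are called Helly groups. They include hyperbolic groups and cocompactly cubulated groups [4], as well as braid groups and Artin groups of type FC [10]. For them, the ray can be found in the graph.

THEOREM 6.1. *Theorem 1.1 holds, with the same estimate, when $Y$ is the vertex set of a Helly graph. The ray is then a geodesic edge path, and $\gamma(An)$ is read as $\gamma(\lfloor An\rfloor)$.*

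PROOF. All distances are integers. By (11), so are $u_n$, $t_n$ and $r_n$. Metric functionals are integer valued, so the terms $1/j$ can be omitted in the proof of Proposition 3.1. The tree constructed there is then a countable simplicial tree.

Extend the map to its vertices one at a time. For a new vertex $v$, consider the balls centered at the images of the vertices $v'$ already treated, with radii $d(v,v')$. They intersect pairwise, and we send $v$ to a common vertex. The rest of the proof is unchanged. □

By Guivarc'h's theorem [7], $A>0$ for a random walk on a nonamenable finitely generated group, provided that its law has finite first moment and its support generates the group as a semigroup. On a nonamenable Helly group, every such walk therefore follows a geodesic of the Helly graph up to a sublinear error. Similarly, hierarchically hyperbolic groups, and mapping class groups in particular, act properly and coboundedly on injective spaces [8]. Theorem 1.1 gives ray approximation in these spaces for all integrable ergodic cocycles with $A>0$.

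6.2. *Groups acting on Busemann spaces.* For a proper Busemann space $X$, let $\partial X$ be the space of geodesic rays modulo bounded distance. It is identified with the space of rays from $x_0$. The following was proved in [16] under the assumption of uniform convexity.

THEOREM 6.2. *Let a discrete group $\Gamma$ act properly and cocompactly by isometries on a proper Busemann space $X$. Let $\nu$ be a probability measure on $\Gamma$ with finite first moment and with $A>0$. Then the random walk converges almost surely to a point of $\partial X$, and $\partial X$ with the hitting measure is the Poisson boundary of $(\Gamma,\nu)$.*

PROOF. By the proof of Theorem 1.3, the segments from $x_0$ to $Z_nx_0$ converge to a ray $\gamma_\omega$, which is therefore measurable in $\omega$. The rays $\gamma_\omega$ and $g(\omega)\gamma_{L\omega}$ are at sublinear distance, and hence at bounded distance by convexity. So $\partial X$, with the law of $\gamma_\omega$, is a $\nu$-boundary.

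Kaimanovich's ray criterion [13] states that, for a measure with finite first moment on a finitely generated group, a $\nu$-boundary $B$ is the Poisson boundary if there are measurable maps $\pi_n:B\to\Gamma$ such that the word distance from $Z_n$ to $\pi_n$ of the limit point is almost surely $o(n)$. Enumerate $\Gamma$, and let $\pi_n(\gamma)$ be the first element which takes $x_0$ to an orbit point nearest to $\gamma(An)$. The orbit map is a quasi-isometry, so Theorem 1.3 gives the required estimate. □
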